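\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\theoremstyle{plain}
\newtheorem{step}{Step}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Lie Algebras of Finite Coclass in Odd Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a structure theorem for just infinite pro-nilpotent Lie algebras of
finite coclass in odd characteristic $p$, with no grading assumed. Such an
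algebra is a limit of virtually abelian algebras of the same coclass, or else
is built on a finite-dimensional simple Lie algebra, which is Hamiltonian if
$p>7$.
\end{abstract}

\maketitle

\section{Introduction}

This paper describes the structure of the infinite-dimensional pro-nilpotent
Lie algebras of finite coclass over fields of odd characteristic. The coclass
is arbitrary, and no grading is assumed.

The model is Conjecture~C of Leedham-Green and Newman~\cite{LGN}, now a
theorem (see \cite{LG,Sha:coclass}): a pro-$p$ group of finite coclass is
soluble. Shalev and Zelmanov~\cite{SZ} proved its analogue for graded Lie
algebras of characteristic zero that are generated in degree one.

In characteristic $p$ the analogue fails, even for coclass one.
Shalev~\cite{Sha:max} obtained insoluble examples from the simple algebras of
Albert and Frank. Caranti, Mattarei and Newman~\cite{CMN} obtained uncountably
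many more by inflating and taking limits. Caranti and Newman~\cite{CN} then
classified the graded algebras of maximal class generated in degree one, for
odd $p$, and Jurman~\cite{Jur} did so for $p=2$. Certain other gradings are
treated in \cite{CVL00,CVL03,IMS}. These results do not by themselves control
an ungraded algebra, which can be insoluble while its associated graded algebra
is metabelian (Section~\ref{sec:examples}).

Our main result, Theorem~\ref{thm:main}, shows that the two sources of
insolubility seen in the graded examples, simple algebras and limits, are the
only ones. After an extension of the ground field, an insoluble just infinite
algebra of finite coclass is of one of two kinds.
\begin{itemize}
\item It is virtually a lattice in a form of $S\otimes O_k$ over a Laurent
series field. Here $O_k$ is a truncated polynomial ring and $S$ is a simple
Lie algebra with a nonsingular derivation. For $p>7$ the algebra $S$ is
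Hamiltonian.
\item It is an algebra of triangular derivations of the divided power algebra.
In this case each of its finite-dimensional quotients is also a quotient of a
virtually abelian algebra of the same coclass.
\end{itemize}
So Conjecture~C does hold in the limit, apart from the algebras of the first
kind. The theorem does not solve the isomorphism problem, and we do not know
whether every algebra of the second kind arises by inflation, as the graded
ones in~\cite{CN} do. Characteristic two is not treated.

The classification in~\cite{CN} is an essential input. The classification of
simple modular Lie algebras enters only through~\cite{BKK}, in the statement
that $S$ is Hamiltonian. Algebras of maximal class have been realised by
derivations of truncated polynomial or divided power rings in
\cite{Bar,IMS}. Our task is to show that such a realisation is forced.

Sections~\ref{sec:prelim} and~\ref{sec:background} collect notation and known
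facts. Section~\ref{sec:leitfaden} states the theorem and divides its proof
into steps, which occupy
Sections~\ref{sec:algebraic}--\ref{sec:approx}. Examples are given in
Section~\ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\F$ is an uncountable algebraically closed field of odd
characteristic $p$. The letters $q,r,Q$ denote powers of $p$.

Binomial coefficients $\binom mk$ have $m\in\Z$, vanish for $k<0$, and are
read modulo $p$. We use Lucas' Theorem freely. In particular $\binom mk$
depends only on $m$ modulo $q$ when $k<q$. For $i,j\ge0$, the coefficient
$\binom{i+j}{i}$ is non-zero exactly when no carry occurs in adding $i$ and
$j$ in base $p$.

In an associative algebra $\ad(A^q)=(\ad A)^q$, and the part of $(A+B)^q$
linear in $B$ is $(\ad A)^{q-1}B$. By Jacobson's formula,
$(A+B)^p-A^p-B^p$ is a Lie polynomial in $A$ and $B$. The following lemma is
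due to Jacobson~\cite{Jac}.

\begin{lemma}\label{lem:jac}
Let $S$ be a finite-dimensional Lie algebra with a nonsingular derivation. If
$S$ is spanned by elements $s$ with $(\ad s)^p$ inner, then $S$ is nilpotent.
\end{lemma}

\begin{proof}
Extend the field to its algebraic closure. By Jacobson's formula every
$(\ad s)^p$ is inner. The generalized eigenspaces $S_\alpha$ of the derivation
grade $S$, and $S_0=0$. For $s\in S_\alpha$ the inner derivation $(\ad s)^p$
has degree $p\alpha=0$, so it vanishes. Now apply the Engel--Jacobson theorem.
\end{proof}

\subsection*{Operators}
Let $\F'\supseteq\F$ be a field. Let $V$ be a one-dimensional space over
$\F'((t))$, with topological basis $e_j$ ($j\in\Z$), where $te_j=e_{j+1}$, and
with valuation $v(e_j)=j$. An \emph{operator} is an $\F'$-linear map
$B\colon V\to V$ for which $v(Bx)-v(x)$ has a finite lower bound. The greatest
such bound is $v(B)$.

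An operator is a sum of homogeneous components $e_j\mapsto b_k(j)e_{j+k}$. The
sequence $b_k$ is its $k$-th \emph{diagonal}, and the component of degree
$v(B)$ is its \emph{leading form}. An operator commutes with $t^N$ exactly when
its diagonals have period $N$. In particular, it commutes with $t$ exactly when
it is a Laurent series in $t$.

\subsection*{Divided powers}
Let $O$ be the $\F$-algebra with basis $X^{(i)}$, $i\ge0$, and product
$X^{(i)}X^{(j)}=\binom{i+j}{i}X^{(i+j)}$. Put $X^{(i)}=0$ for $i<0$, and let
$\partial$ be the derivation $X^{(i)}\mapsto X^{(i-1)}$. The span $O_k$ of the
$X^{(i)}$ with $i<p^k$ is a truncated polynomial ring on the $k$ generators
$X^{(p^a)}$, $a<k$.

Let $\W$ be the Lie algebra of \emph{triangular} derivations of $O$, that is,
those which lower the degree $i$. Since $\partial^{p^a}$ kills $O_a$ and maps
$X^{(p^a)}$ to $1$, these are precisely the sums
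\[
\sum_{a\ge0}\varphi_a\partial^{p^a},\qquad \varphi_a\in O_a .
\]
If $A,B\in\W$ have coefficients $\varphi_a,\psi_a$, then $[A,B]$ has
coefficients $A\psi_a-B\varphi_a$.

For $i,j\ge1$ put
\[
\beta_a(i,j)=\binom{-i-j}{p^a-i}-\binom{-i-j}{p^a-j}.
\]
Both binomial coefficients vanish if $i,j>p^a$, and also if $i+j\le p^a$.

\begin{lemma}\label{lem:bracket}
Given scalars $c_{ab}$ for $0\le a\le b$, put
$y_i=\sum_{a\le b}c_{ab}X^{(p^a-i)}\partial^{p^b}$ for $i\ge1$. Then
$[\partial,y_i]=y_{i+1}$ and
\[
[y_i,y_j]=\sum_{a\le b}c_{ab}\,\beta_a(i,j)\,y_{i+j+p^b-p^a}.
\]
\end{lemma}

\begin{proof}
Write $k=i+j+p^b-p^a$. It suffices to check, for every $h$, that
\[
X^{(p^a-i)}\partial^{p^b}X^{(p^h-j)}=\binom{-i-j}{p^a-i}X^{(p^h-k)}.
\]
The left side is $\binom{p^h-k}{p^a-i}X^{(p^h-k)}$, which settles the case
$h\ge a$. If $h<a$ the left side is zero. So is the right side, because
$k\le p^h$ forces $i+j<p^a$.
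\end{proof}

\begin{definition}
Constants $c(i,j)$ are \emph{standard} if $c(i,j)=\sum_a c_a\beta_a(i,j)$ with
infinitely many $c_a\ne0$. The power $p^a$ is \emph{active} if $c_a\ne0$.
\end{definition}

\begin{lemma}\label{lem:standard}
Standard constants have the following properties.
\begin{enumerate}
\item[(a)] $c(i,j)=c(i+1,j)+c(i,j+1)$, and
$c(1,j)=\sum_{a:\ p^a\mid j,\ p^a\ne j}c_a$.
\item[(b)] $c(p^a,j)=c_a$ for $p^a<j\le2p^a$.
\item[(c)] Let $i,j>r$, and let $\bar\imath,\bar\jmath\in[0,r)$ be the
residues of $-i,-j$ modulo $r$. Then
$c(i,j)=\binom{\bar\imath+\bar\jmath}{\bar\imath}\,
c(i+\bar\imath,j+\bar\jmath)$.
\item[(d)] If $i\le k$ and $Q$ is large, then
$c(i,Q-k)=\sum_a c_a\binom{k-i}{p^a-i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each statement is checked on the individual $\beta_a$. For (a) use Pascal's
rule. Also $\binom{-1-j}{p^a-1}$ is $1$ if $p^a\mid j$ and $0$ otherwise, while
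$\binom{-1-j}{p^a-j}$ is $1$ if $j=p^a$ and $0$ otherwise. In (b) all terms but
one vanish, since $p\ge3$. In (c) the terms with $p^a\le r$ vanish, and the
others factor by Lucas' Theorem. In (d) the terms with $p^a\ge Q$ vanish, and
for $p^a<Q$ we have $\beta_a(i,Q-k)=\binom{k-i}{p^a-i}$.
\end{proof}

\section{Background}\label{sec:background}

Let $L$ be an infinite-dimensional Lie algebra which is the inverse limit of
its finite-dimensional quotients $L/L^i$. Here $L^i$ is the $i$-th term of the
closed lower central series. The \emph{coclass} of $L$ is
$\sum_i(\dim L^i/L^{i+1}-1)$. We assume it is finite, so that
$\dim L^i/L^{i+1}=1$ for all $i\ge n_0$, say. Put $M=L^{n_0}$, and let $v(g)$
be the largest $i$ with $g\in L^i$.

The algebra $L$ is \emph{just infinite} if its non-zero closed ideals are open.
A closed ideal meeting $M$ non-trivially is some open ideal. Any other non-zero
closed ideal is finite-dimensional, and so meets the centre. Hence $L$ is just
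infinite exactly when its centre is trivial. In general the hypercentre is
finite-dimensional, with just infinite quotient. The coclass and the triviality
of the centre are preserved by completed extension of scalars. So our
hypothesis on $\F$ can always be met by extending the field.

As $\F$ is uncountable, there is $t\in L$ with $[t,L^i]\not\subseteq L^{i+2}$
for all $i\ge n_0$. We call $t$ \emph{uniform}, and we write $t$ also for
$\ad t$. Then $M=\F[[t]]e$ is a free module of rank one. It has a topological
basis $e_i=t^{i-n_0}e$, $i\ge n_0$, with $v(e_i)=i$.

Let $T$ be the space of \emph{additive} series $\sum_a\kappa_at^{p^a}$. They act
on $L$ as derivations. We regard $T+\ad M$ as a Lie algebra of maps on $M$.

\begin{lemma}\label{lem:power}
Let $z=D+\ad a$ with $D\in T$ and $a\in M$, and put
$a'=t^{-1}z^{p-1}(ta)\in M$. Then $z^p=f(t)+\ad a'$, where $f\in t\F[[t]]$ acts
on $M$ as a derivation.
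\end{lemma}

\begin{proof}
We have $[t,z^p]=(\ad z)^{p-1}[t,z]=\ad(z^{p-1}(ta))=[t,\ad a']$. So the
derivation $z^p-\ad a'$ commutes with $t$, and it raises valuations.
\end{proof}

We use the theorem of Caranti and Newman in the following form.

\begin{prop}\label{prop:CN}
Let $G$ be a Lie algebra with basis $x,y_1,y_2,\dots$, where
$[x,y_i]=y_{i+1}$ and $[y_i,y_j]=g(i,j)y_{i+j}$. Then either the sequence
$g(1,j)$ is eventually periodic, or the constants $g(i,j)$ are standard.
\end{prop}

\begin{proof}
The algebra $G$ is graded of maximal class and generated in degree one. Its
two-step centralizer $C_j$ is spanned by $y_1-g(1,j)x$. By \cite{CN}, $G$ comes
from an Albert--Frank--Shalev algebra, or a soluble limit of such algebras, by
finitely many inflations, or else is the limit of infinitely many inflations.

In the first case the sequence $(C_j)$ is eventually periodic. Inflation with
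respect to a subspace $\kappa$ moves $C_j$ to position $pj$, for $j\ge2$, and
fills all other positions with $\kappa$. So in the second case $C_j$ depends
only on the largest power of $p$ that divides $j$ and differs from $j$. Thus
$g(1,j)$ has the form given in Lemma~\ref{lem:standard}(a). If only finitely
many $c_a$ are non-zero, this sequence is eventually periodic. Otherwise $g$ is
standard, since $g(i+1,j)=g(i,j)-g(i,j+1)$.
\end{proof}

Four other known results are needed, all in Section~\ref{sec:algebraic}. In
the last three the field is algebraically closed of characteristic $p$.
\begin{itemize}
\item (Jacobson--Bourbaki \cite[\S8.2]{BA}.) Let $A$ be a ring of additive
endomorphisms of a field $E$ that contains $E$ and has finite left dimension
over $E$. Then $A=\End_K(E)$, where $K$ is the centralizer of $A$ in $E$, and
$[E:K]$ is finite.
\item (Block \cite{Bl69}.) A finite-dimensional non-abelian Lie algebra with no
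proper non-zero ideal invariant under its derivations is isomorphic to
$S\otimes O_k$, with $S$ simple and $k\ge0$.
\item (Premet \cite{Pre}.) The characteristic polynomial of a derivation of
$O_k$ is additive.
\item (Benkart, Kostrikin and Kuznetsov \cite{BKK}.) For $p>7$, a
finite-dimensional simple Lie algebra with a nonsingular derivation is a
Hamiltonian algebra $H(m:\mathbf n,\omega_2)$, of dimension
$p^{|\mathbf n|}-1$, or a special algebra $S(m:\mathbf n,\omega_2)$ with
$m\ge3$, of dimension $(m-1)(p^{|\mathbf n|}-1)$. The derivations of the latter
are induced by derivations of the underlying commutative algebra, which is
isomorphic to $O_{|\mathbf n|}$; see \cite[\S7.1]{Str}.
\end{itemize}

\section{Leitfaden}\label{sec:leitfaden}

\begin{theorem}[Structure]\label{thm:main}
Let $L$ be a just infinite pro-nilpotent Lie algebra of finite coclass over
$\F$, and let $t$ be a uniform element. Then exactly one of the following holds.
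\begin{enumerate}
\item[(i)] $L$ has an open abelian ideal.
\item[(ii)] There are an open ideal $M\cong\F[[t]]$ and a subfield
$K=\F((u))$ of finite codegree in $\F((t))$ with the following property. The
bracket of $M$ extends to make $V=\F((t))\otimes_{\F[[t]]} M$ a Lie algebra
over $K$, and
\[
\overline K\otimes_KV\cong S\otimes O_k
\]
for some $k\ge0$ and some simple Lie algebra $S$ with a nonsingular derivation.
If $p>7$, then $S$ is a Hamiltonian algebra $H(m:\mathbf n,\omega_2)$.
\item[(iii)] $L$ is insoluble, and there is a continuous embedding
$\theta\colon L\to\W$ with $\theta(t)=\partial$.
\end{enumerate}
In case \emph{(iii)}, for every $i$ there is an infinite-dimensional
pro-nilpotent algebra $L'$ of the same coclass as $L$, with an open abelian
ideal, such that $L'/(L')^i\cong L/L^i$.
\end{theorem}

\begin{cor}
If some finite-dimensional quotient of $L$ is not a quotient of an
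infinite-dimensional soluble algebra of the same coclass as $L$, then $L$ is as
in \emph{(ii)}.
\end{cor}

The bracket of $M$ defines a continuous linear map
\[
\mu\colon\F[[\xi,\eta]]\to M,\qquad \mu\big(g(\xi)h(\eta)\big)=[g(t)e,h(t)e].
\]
Since $t$ is a derivation, $\mu((\xi+\eta)R)=t\mu(R)$. We call the bracket
\emph{algebraic} if $\ker\mu$ contains a non-zero ideal. In
Section~\ref{sec:algebraic} we prove

\begin{step}\label{step:algebraic}
If the bracket is algebraic, then \emph{(i)} or \emph{(ii)} holds.
\end{step}

From Section~\ref{sec:divided} to Section~\ref{sec:limit} the bracket is not
algebraic. Then no $L^i$ is abelian, for otherwise $(\xi\eta)^i$ would generate
an ideal in $\ker\mu$. As $L$ is just infinite, it is insoluble.

If $f(t)$ is a derivation of $M$, then $f(\xi+\eta)-f(\xi)-f(\eta)$ generates
an ideal in $\ker\mu$, so $f$ is additive. Lemma~\ref{lem:power} therefore gives

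\begin{step}\label{step:power}
If $z=D+\ad a\in T+\ad M$, then $z^p=D'+\ad a'$ with $D'\in T$ and
$a'=t^{-1}z^{p-1}(ta)$.
\end{step}

Thus a $p$-th power can fail to be inner only in degrees that are powers of
$p$. This constraint drives the rest of the proof.

We look for the algebra $O$ among the operators on a suitable $L$-module.
Section~\ref{sec:divided} contains

\begin{step}\label{step:criterion}
If $L$ has a module satisfying the hypotheses of
Proposition~\emph{\ref{prop:criterion}}, then \emph{(iii)} holds.
\end{step}

The choice of module depends on a kind of degree of commutativity. For
$i\ge n_0$ put
\[
w(i)=\liminf_{j\to\infty}\big(v([e_i,e_j])-j\big),\qquad d(i)=w(i)-i\ge0 .
\]
Since $t^q$ is a derivation for every $q$, including $q=1$,
\begin{equation}\label{eq:pascal}
t^q[e_i,e_j]=[e_{i+q},e_j]+[e_i,e_{j+q}].
\end{equation}
Taking $q=1$ shows that $d$ is non-decreasing. It also shows that, for large
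$j$, the bound $v([a,e_j])\ge j+w(i)$ holds for all $a\in L^i$ at once. Letting
$q\to\infty$ gives
\begin{equation}\label{eq:lower}
v([e_i,e_j])\ge i+j+\min\{d(i),d(j)\}.
\end{equation}
In particular $d(i)$ is finite, as $L^i$ is not abelian.

\begin{step}\label{step:unbounded}
If $d$ is unbounded, then \emph{(iii)} holds.
\end{step}

This is proved in Section~\ref{sec:unbounded}.

Suppose that $d$ is eventually constant. We discard finitely many $e_i$ and add
that constant to the indices of the others. This gives elements $e_i$,
$i\ge n$, with $w(i)=i$. Let $M_i$ be the closed span of $e_i,e_{i+1},\dots$.
By \eqref{eq:lower},
\begin{equation}\label{eq:c}
[e_i,e_j]\equiv c(i,j)e_{i+j}\pmod{M_{i+j+1}}
\end{equation}
for certain scalars $c(i,j)$. No \emph{row} $c(i,\cdot)$ is eventually zero.
Sections~\ref{sec:bounded} and~\ref{sec:limit} establish the next two steps.

\begin{step}\label{step:standard}
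If $d$ is bounded, then the constants $c(i,j)$, $i,j\ge n$, are standard.
\end{step}

\begin{step}\label{step:bounded}
If $d$ is bounded, then \emph{(iii)} holds.
\end{step}

The proof is completed in Section~\ref{sec:approx} by

\begin{step}\label{step:approx}
In case \emph{(iii)} the algebras $L'$ exist. The three cases are mutually
exclusive.
\end{step}

\section{Algebraic brackets}\label{sec:algebraic}

We prove Step~\ref{step:algebraic}. Put $E=\F((t))$ and $V=E\otimes M$. Let
$\mathfrak a\ne0$ be the largest ideal in $\ker\mu$, and write
$\zeta=\xi+\eta$. As $M$ is torsion-free, $\mathfrak a$ contains a series not
divisible by $\zeta$. By Weierstrass preparation,
$\F[[\xi,\eta]]/\mathfrak a$ is finite over $\F[[\zeta]]$. Invert $\zeta$ and
identify it with $t$. We obtain a finite-dimensional commutative $E$-algebra
$R$, and an $E$-linear map $\mu\colon R\to V$ whose kernel contains no non-zero
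ideal.

Replacing $e$ by $t^ke$ replaces $R$ by its quotient by the annihilator of
$(\xi\eta)^k$. So we may assume that $\xi$ and $\eta$ are invertible in $R$. If
$R=0$, then (i) holds. Assume $R\ne0$. The formula
$[ge,he]=\mu(g(\xi)h(\eta))$ now extends the bracket to a non-zero alternating
product on $V$.

The maps $he\mapsto\mu(x\,h(\eta))$, for $x\in R$, form an $E$-bimodule $B$. As
a left $E$-space it is finite-dimensional, and is spanned by
$\ad a_1,\dots,\ad a_m$ for some $a_i\in M$. Let $A$ be the ring generated by
$E$ and $B$. It is the union of the bimodules $A_k=E+B+\dots+B^k$, each of
finite left dimension.

\begin{lemma}
The ring $A$ has left dimension at most $p^m$ over $E$.
\end{lemma}

\begin{proof}
Suppose $C\in A_k$ kills $M$. Right multiplication by $t$ is an injective
linear map of $A_k$, so $Ct^{-1}$ is a left linear combination of the $Ct^i$
with $i\ge0$. Hence $Ct^{-1}$ kills $M$, and by iteration $C=0$. It follows that
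for $a,b\in M$ the identities
\[
[\ad a,\ad b]=\ad[a,b],\qquad(\ad a)^p=f(t)+\ad a'
\]
hold on all of $V$.

Modulo $A_{k-1}$, the left space $A_k$ is spanned by products of $k$ factors
from $\ad M$, and the order of the factors is immaterial. We may bring any
factor to the front and express it in terms of the $\ad a_i$. We may also bring
$p$ equal factors to the front, and the product then lies in $A_{k-1}$. So $A$
is spanned by the ordered monomials in the $\ad a_i$ with all exponents less
than $p$.
\end{proof}

By the Jacobson--Bourbaki theorem, $A=\End_K(V)$ for a subfield $K$ of finite
codegree in $E$. Being the centralizer of $A$, this subfield is closed and
contains $\F$. Hence $K=\F((u))$.

For $g\in K$ we have $g(\eta)=g(\zeta)$ in $R$, and by symmetry
$g(\xi)=g(\zeta)$. So the product on $V$ is $K$-bilinear. Since $V=KM$, it is a
Lie bracket, and $t$ is a $K$-linear derivation of it.

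The $K$-algebra $A$ is generated by $t$ and $\ad V$. Therefore
$\overline V=\overline K\otimes_K V$ has no proper non-zero $t$-invariant
ideal, and Block's theorem gives $\overline V\cong S\otimes O_k$.

It remains to identify $S$. Let $P$ be the characteristic polynomial of the
derivation that $t$ induces on the centroid $O_k$. It is additive, so $P(t)$ is
a derivation of $\overline V$ commuting with $O_k$. It induces a derivation
$\delta$ of the quotient $S$. Consider the map
\[
\overline V\to\Hom_{\overline K[P]}(\overline K[t],S),\qquad
x\mapsto(g\mapsto\text{image of }gx).
\]
Its kernel is a proper $t$-invariant ideal, and both sides have dimension
$p^k\dim S$. So it is an isomorphism of $\overline K[t]$-modules.

If $S$ is the direct sum of cyclic $\delta$-modules with annihilators $f_i$,
it follows that $\overline V\cong\bigoplus_i\overline K[t]/(f_i(P(t)))$. But
$\overline V$ is a cyclic module on which $t$ is invertible. Hence the $f_i$
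are pairwise coprime and $f_i(0)\ne0$. That is, $\delta$ is nonsingular, and
its minimal polynomial has degree $\dim S$.

Let $p>7$. By Premet's theorem, every derivation of $S(m:\mathbf n,\omega_2)$
satisfies an additive polynomial of degree $p^{|\mathbf n|}$. For $m\ge3$ this
degree is less than the dimension. So $S$ is Hamiltonian, and
Step~\ref{step:algebraic} is proved.

\section{Divided powers of operators}\label{sec:divided}

Let $\F'\supseteq\F$ be a perfect field. Let $\rho$ be a representation of $L$
by operators on a space $V$ over $\F'$, as in Section~\ref{sec:prelim}, with
$\rho(t)=t$ and $v(\rho(g))\ge v(g)$. We assume:
\begin{enumerate}
\item[(H)] a Laurent series in $t$ that commutes with the image of an open
ideal is constant.
\end{enumerate}

Let $\X$ be the set of operators that commute with the image of some open
ideal and are killed by some power of $\ad t$. It is an algebra. It is stable
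under $\ad\rho(L)$, because $t^kg$ lies in a given open ideal for large $k$.

By (H), the kernel of $\ad t$ on $\X$ is $\F'$. Define the \emph{order} of a
non-zero $B\in\X$ as the largest $k$ with $(\ad t)^kB\ne0$. Then $(\ad t)^kB$ is
a non-zero constant, so $v(B)\le-k$. Moreover, any elements of orders
$0,1,\dots,k$ span the space of elements of order at most $k$.

A \emph{copy of $O_k$} in $\X$ is a family $X^{(i)}\in\X$, $i<p^k$, with the
multiplication table of $O_k$, such that $X^{(0)}=1$,
$[t,X^{(i)}]=X^{(i-1)}$ and $v(X^{(i)})=-i$.

\begin{prop}\label{prop:criterion}
Assume \emph{(H)} and the following condition.
\begin{enumerate}
\item[(E)] For every copy of $O_k$ there is $x\in\X$ that commutes with it and
satisfies $[t,x]=X^{(p^k-1)}$ and $v(x)\ge-p^k$.
\end{enumerate}
Then $\X$ is a copy of $\F'\otimes O$. If in addition no open ideal of $L$
commutes with all of $\X$, then $L$ embeds continuously in $\W$, with
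$t\mapsto\partial$.
\end{prop}

\begin{proof}
Let $Q=p^k$ and take $x$ as in (E). Then $[t,x^p]=px^{p-1}X^{(Q-1)}=0$, so
$x^p$ is a constant. Subtracting its $p$-th root from $x$, we may assume
$x^p=0$. The elements $X^{(i+aQ)}=X^{(i)}x^a/a!$, for $i<Q$ and $a<p$, form a
copy of $O_{k+1}$. By induction we obtain elements $X^{(i)}$ of all orders, and
they span $\X$.

Now $v(B)$ is minus the order of $B$, for every $B\in\X$. Since $\ad\rho(g)$
raises valuations by at least $v(g)$, it is a derivation of $\X$ lowering
degrees by at least $v(g)$. This gives a continuous homomorphism from $L$ to the
triangular derivations over $\F'$, with $t\mapsto\partial$.

The structure constants of $L$, in a topological basis that includes $t$ and
the $e_i$, lie in a countable subfield $\F_0$ of $\F$. The coefficients of the
homomorphism generate a countable extension of $\F_0$, which embeds in $\F$
over $\F_0$. So we obtain a homomorphism $L\to\W$ that is non-zero on every
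open ideal. As $L$ is just infinite, it is injective.
\end{proof}

\section{Unbounded degree of commutativity}\label{sec:unbounded}

In this section $d(i)\to\infty$, and we prove Step~\ref{step:unbounded}. Let
$V=\F((t))\otimes M$. Let $\D$ be the ring of operators on $V$ in which each
diagonal has some power of $p$ as a period.

For $g\in L$ we have $[t^q,\ad g]=\ad(t^qg)$ and $t^qg\in L^{q+1}$. Hence, for
all large $j$,
\[
[g,e_{j+q}]\equiv t^q[g,e_j]\pmod{L^{j+q+d(q+1)}}.
\]
So every diagonal of $\ad g$ is eventually periodic, with period a power of
$p$. Extending the diagonals periodically to $\Z$ defines
\[
\rho(g)=\lim_{q\to\infty}t^{-q}(\ad g)\,t^q\in\D .
\]
This construction respects sums and products, and fixes series in $t$. So
$\rho$ is a representation of $L$, and it extends to $T+\ad M$ compatibly with
$p$-th powers. For $a,b\in M$ we have $v(\rho(a))=w(v(a))$, and
\eqref{eq:pascal} gives
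\begin{equation}\label{eq:prelie}
[a,b]=\rho(a)b-\rho(b)a .
\end{equation}
(The product $\rho(a)b$ is a limit of the left-symmetric products that
Scheuneman~\cite{Sch} attaches to nonsingular derivations.)

Condition (H) holds. Otherwise some non-zero $u\in t\F[[t]]$ commutes with
$\rho(L^i)$. Write $\mu=\mu_1-\mu_2$ according to \eqref{eq:prelie}. Then
$\mu_1$ kills the ideal generated by $\xi^i(u(\xi+\eta)-u(\eta))$, and $\mu_2$
kills the ideal generated by $\eta^i(u(\xi+\eta)-u(\xi))$. So $\mu$ kills their
product, and the bracket is algebraic, a contradiction.

\begin{lemma}\label{lem:A1}
Let $z\in T+\ad M$. If the leading form of $\rho(z)$ is a multiple of $t^J$,
then $J$ is a power of $p$.
\end{lemma}

\begin{proof}
Write $z=D+\ad a$. We may assume $a\ne0$, and put $i=v(a)$. Since
$[t,\rho(z)]=\rho(ta)$, we have $w(i+1)\ge J+2$. For $b\in L^{i+1}$,
\eqref{eq:prelie} gives $zb=\rho(z)b-\rho(b)a$, where
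\[
v(\rho(b)a)\ge w(i+1)+(v(b)-i-1)+i>J+v(b).
\]
So $v(zb)\ge J+v(b)$. In Step~\ref{step:power} we thus have
$v(a')\ge i+(p-1)J$, and
\[
v(\rho(a'))\ge w(i+1)+(p-1)J-1>pJ.
\]
Hence the additive series $D'=\rho(z)^p-\rho(a')$ has valuation $pJ$.
\end{proof}

Call $l$ a \emph{jump} if $d(l+1)>d(l)$. At a jump the leading form of
$\rho(e_l)$ commutes with $t$. So $w(l)$ is a power of $p$, by
Lemma~\ref{lem:A1}.

\begin{lemma}\label{lem:jumps}
The differences $d(l+1)-d(l)$ are unbounded.
\end{lemma}

\begin{proof}
Let $l_1<l_2<\cdots$ be the jumps, and put $q_k=w(l_k)$. The difference at
$l_k$ is
\[
J_k=(q_{k+1}-l_{k+1})-(q_k-l_k)>0.
\]
Suppose the $J_k$ are bounded. Then $l_{k+1}-l_k\to\infty$. We show that $l_k$
is eventually constant modulo each power of $p$. Then $J_k$ is eventually
divisible by each power of $p$, which is a contradiction.

Let $\bar e_i$ be the leading form of $\rho(e_i)$, and $A_i$ its diagonal. For
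fixed $b\ge0$ and large $k$, write $\bar e_{l_k-b}=\kappa_kX^k_b\,t^{q_k}$.
Here $X^k_b$ is homogeneous of degree $-b$, with $X^k_0=1$ and
$[t,X^k_b]=X^k_{b-1}$. Put $X_b^k=0$ for $b<0$.

If $d(j)>d(i)$, then \eqref{eq:prelie} gives
$[e_i,e_j]\equiv A_i(j)e_{j+w(i)}$ modulo higher terms. Take $j=l_k-b$, apply
$\rho$, and compare components of degree $w(i)+w(j)$. For fixed $i,b$ and all
large $k$ we obtain
\begin{equation}\label{eq:window}
[\bar e_i,X^k_b]=A_i(l_k-b)\,X^k_{b-w(i)} .
\end{equation}

We claim that $X^k_b$ is independent of $k$ for large $k$. By induction on
$b$, two such operators differ by a multiple of $t^{-b}$. By \eqref{eq:window}
the difference commutes with any fixed $\bar e_i$ with $w(i)>b$, once the two
values of $k$ are large. Let $r$ be the largest power of $p$ dividing $b$, and
take $i=l_h-r$ with $h$ large. Then $\bar e_i$ commutes with $t^{pr}$ but not
with $t^r$, hence not with $t^b$. This proves the claim. Call the common value
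$X_b$.

For large $h$, the operator $X_b$ commutes with $t^{q_h}$, and by
\eqref{eq:window} with $X_mt^{q_h}$. So the $X_b$ commute with one another.

Now fix any power $r$ of $p$. Choose $h$ large, and put $i=l_h-(r-1)$ and
$q=q_h$. Then $\bar e_i=\kappa_hX_{r-1}t^q$, the diagonal $A_i$ has period $r$,
and
\[
[\bar e_i,X_b]=\kappa_hX_{r-1}X_{b-q}.
\]
Compare this with \eqref{eq:window}, where $w(i)=q-r+1$. For large $k$ we find
that $A_i(l_k-b)$ is zero for $q-r<b<q$, and non-zero for $b=q$. So $l_k$ lies
in the unique residue class modulo $r$ on which $A_i$ does not vanish.
\end{proof}

Fix a copy of $O_k$ in $\X$, and put $Q=p^k$. The copy lies in $\D$, as it
commutes with $t^Q$. Let $C$ be its centralizer in $\D$. Let $I$ be the
nilpotent ideal of $C$ generated by the central elements $X^{(i)}$, $0<i<Q$.

\begin{lemma}\label{lem:A2}
Let $z\in T+\ad M$ and $\rho(z)=y+\nu$, with $y\in C$ and $\nu\in I$. If the
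leading form of $y$ is a multiple of $t^J$, with $J\ge1$, then $J$ is a power
of $p$.
\end{lemma}

\begin{proof}
The leading form of any element of $\D$ is killed by $(\ad t^J)^q$ for large
$q$. It follows that $v((\ad y)^m\nu)-mJ\to\infty$ as $m\to\infty$. If
$\nu\in I^s$, then
\[
\rho(z)^q\equiv y^q+(\ad y)^{q-1}\nu\pmod{I^{2s}},
\]
and for large $q$ the leading form of the right side is a multiple of $t^{Jq}$.
Repeating this finitely many times, we find $q$ such that the leading form of
$\rho(z^q)$ itself is a multiple of $t^{Jq}$. By Step~\ref{step:power} we have
$z^q\in T+\ad M$, so Lemma~\ref{lem:A1} applies.
\end{proof}

We now verify (E). Put $i_0=\max\{n_0,Q+1\}$. For $g\in L^{i_0}$ the element
$[\rho(g),X^{(i)}]$ of $\X$ has positive valuation, and so is zero. Thus
$\rho(L^{i_0})\subseteq C$. Additive series of valuation at least $Q$ also lie
in $C$.

Let $l$ be a large jump, and put $q=w(l)$ and $N=w(l+1)$. We construct
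$D_0,\dots,D_{Q-1}\in T$, with $v(D_j)\ge w(l-j)$, such that
\begin{equation}\label{eq:expansion}
R_j=\rho(e_{l-j})-\sum_{i=0}^jX^{(i)}D_{j-i}
\quad\text{satisfies}\quad v(R_j)\ge N-j-1 .
\end{equation}
Put $R_{-1}=\rho(e_{l+1})$. Given $D_0,\dots,D_{j-1}$, let
\[
y=\rho(e_{l-j})-\sum_{i=1}^jX^{(i)}D_{j-i}\in C.
\]
Then $v(y)\ge w(l-j)$ and $[t,y]=R_{j-1}$. So the part of $y$ of degree less
than $N-j-1$ is a polynomial in $t$.

This polynomial is additive. If not, let $D$ be the sum of the terms that
precede its first non-additive term. Then $z=\ad e_{l-j}-D$ contradicts
Lemma~\ref{lem:A2}. We take this polynomial as $D_j$, and \eqref{eq:expansion}
follows. Note that $v(D_0)=q$.

One step further, put
$y=\rho(e_{l-Q})-\sum_{i=1}^{Q-1}X^{(i)}D_{Q-i}$. This time
\[
[t,y]=X^{(Q-1)}D_0+R_{Q-1},
\]
which has valuation at least $q-Q+1$. The same argument gives $D_Q\in T$ with
$v(D_Q)\ge w(l-Q)$ and $v(y-D_Q)\ge q-Q$. Set
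\[
x_l=(y-D_Q)D_0^{-1}\in C .
\]
Then $v(x_l)\ge-Q$, and $[t,x_l]-X^{(Q-1)}$ has valuation at least $N-q-Q$.

Let $g\in L^{i_0}$. The elements $[g,e_{l-Q}]$ and $D_jg$ all lie in $L^{l+1}$,
and $[D_j,\rho(g)]=\rho(D_jg)$. Hence
\[
v([\rho(g),y-D_Q])>N-Q,\qquad v([\rho(g),D_0^{-1}])\ge N-2q .
\]
So $[\rho(g),x_l]$ also has valuation at least $N-q-Q$.

By Lemma~\ref{lem:jumps}, $N-q$ can be made arbitrarily large. Now consider,
for an operator $x$ with $v(x)\ge-Q$, the conditions
\[
[t,x]=X^{(Q-1)},\qquad[X^{(i)},x]=0\quad(i<Q),\qquad[\rho(L^{i_0}),x]=0 .
\]
They form a system of linear equations in the matrix entries of $x$, each
involving finitely many entries. Every finite subsystem is solved by some
$x_l$. Hence the whole system has a solution, and (E) holds.

Finally, let $l$ be a jump and $q=w(l)$. The leading form of $\rho(e_l)$ is a
multiple of $t^q$, and $[t^q,X^{(q)}]=1$. So $[\rho(e_l),X^{(q)}]\ne0$, and no
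open ideal commutes with $\X$. Proposition~\ref{prop:criterion} now yields
Step~\ref{step:unbounded}.

\section{Bounded degree of commutativity}\label{sec:bounded}

In this section and the next $d$ is bounded, and we use the numbering of
\eqref{eq:c}. Let $\widetilde L$ be the completed graded algebra with
topological basis $t,e_n,e_{n+1},\dots$, in which $[t,e_i]=e_{i+1}$ and
$[e_i,e_j]=c(i,j)e_{i+j}$. This section takes place in $\widetilde L$. By
\eqref{eq:pascal},
\begin{equation}\label{eq:cpascal}
c(i+q,j)=c(i,j)-c(i,j+q).
\end{equation}

Let $z=\kappa t^i+\ad e_i$, where $\kappa=0$ unless $i$ is a power of $p$. Take
components of degree $pi$ in Step~\ref{step:power}. On the span of the $e_j$
this gives
\begin{equation}\label{eq:grpower}
z^p=\kappa't^{pi}+\kappa''\ad e_{pi},
\quad\text{where $\kappa'=0$ unless $i$ is a power of $p$.}
\end{equation}

\begin{lemma}\label{lem:nil}
If $z$ kills $e_{i+Q}$ for some $Q$, then $z^p=0$.
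\end{lemma}

\begin{proof}
The map $[t^Q,z]=\ad e_{i+Q}$ commutes with $z$. Therefore
$0=[t^Q,z^p]=\kappa''\ad e_{pi+Q}$, and $\kappa''=0$. Applying $z^p$ to
$e_{i+Q}$ gives $\kappa'=0$.
\end{proof}

For $q\ge n$, the elements $x=t^q$ and $y_i=e_{qi}$ span an algebra as in
Proposition~\ref{prop:CN}, with $g(i,j)=c(qi,qj)$. Passing to it is the
deflation of~\cite{CMN}.

\begin{lemma}\label{lem:deflation}
For every $q\ge n$ the constants $g(i,j)=c(qi,qj)$ are standard.
\end{lemma}

\begin{proof}
Otherwise $g(1,j)$ has some period $N$ for $j\ge j_0$. By \eqref{eq:cpascal}
and skew-symmetry, $g(i,j)$ has period $N$ in both variables for $i,j\ge j_0$.
Let $H$ be the span of the $y_i$ with $i\ge j_0$. Identifying $y_i$ with
$y_{i+N}$ gives a finite-dimensional quotient $S$ of $H$, on which $x$ induces
a nonsingular derivation.

Each residue class modulo $N$ contains some $i\ge j_0$ that is not a power of
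$p$. For such $i$ the derivation $(\ad y_i)^p$ is inner, by
\eqref{eq:grpower}. By Lemma~\ref{lem:jac}, $S$ is nilpotent, and so is $H$.
The centre of $H$ is non-zero, graded and $x$-invariant, so it contains $y_i$
for all large $i$. After replacing $q$ by a larger power of $p$, we may
therefore assume that all the $y_i$ commute.

Lemma~\ref{lem:nil} now gives $(\ad y_r)^p=0$ for all $r$. By Jacobson's
formula and induction on $r$, for $\lambda\in\F$,
\[
(x+\lambda\ad y_1)^r=x^r+\lambda\ad y_r .
\]
Apply both sides to an arbitrary $e_j$:
\[
\prod_{k=0}^{r-1}\big(1+\lambda\,c(q,j+kq)\big)=1+\lambda\,c(qr,j).
\]
Comparing degrees in $\lambda$, we see that row $q$ has at most one non-zero
entry in each residue class modulo $q$. So this row is eventually zero, a
contradiction.
\end{proof}

Fix $q\ge n$. The next lemma carries information from the $y_i$ to all the
$e_j$.

\begin{lemma}\label{lem:zeros}
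\begin{enumerate}
\item[(a)] In each row the number of consecutive zeros is bounded.
\item[(b)] Let $r\ge p$. Every sufficiently long interval contains $(r-1)/2$
consecutive zeros of row $q(r+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $r=p^a$ be active for $g$. By Lemma~\ref{lem:standard}(b), the map
$z=\ad e_{qr}-c_at^{qr}$ kills $e_{2qr}$. So $z^p=0$, that is,
\[
\prod_{k=0}^{p-1}\big(c(qr,j+kqr)-c_a\big)=0\qquad\text{for all }j.
\]
Thus (a) holds for row $qr$, where $r$ may be arbitrarily large. By
\eqref{eq:cpascal}, a run of $m$ zeros in one row gives a run of $m-1$ zeros in
the next. So (a) holds for all rows.

(b) Consider the $y_k$ with $k>r$ and $r\nmid k$. By
Lemma~\ref{lem:standard}(c), the bracket of $y_i$ and $y_j$ can be non-zero only
if $\bar\imath$ and $\bar\jmath$ add without carry. Their digit sums then add,
so these $y_k$ span a nilpotent subalgebra. The same formula gives
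$g(k,k+1)=0$, because $k$ and $k+1$ round up to the same multiple of $r$. Hence
$(\ad y_k)^p=0$, by Lemma~\ref{lem:nil}.

Fix a bound $m$. Those of our $y_k$ with $k\le r+1+m$ generate a
finite-dimensional subalgebra, spanned by certain of our $y_k$. By the
Poincar\'e--Birkhoff--Witt theorem, their adjoint maps generate a
finite-dimensional associative algebra. It is graded by degree, so its degrees
are bounded by some $R$.

Start from any $e_j$, and apply these maps for as long as some result is
non-zero. We reach an index $j'\equiv j\pmod q$, with $j\le j'\le j+R$, such
that $c(qk,j')=0$ whenever $r<k\le r+1+m$ and $r\nmid k$. By
\eqref{eq:cpascal}, for $0\le i\le m$,
\[
c\big(q(r+1),j'+qi\big)=\sum_h(-1)^h\binom ih\,c\big(q(r+1+h),j'\big).
\]
Only the terms with $h\equiv-1\pmod r$ survive. So the sum vanishes unless
$i\equiv-1\pmod r$.

We have shown the following, for each residue class modulo $q$. Every
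sufficiently long interval has a subinterval, of any prescribed length, in
which the non-zero entries of row $q(r+1)$ in that class lie in a single class
modulo $qr$. Apply this to the $q$ classes in turn, using nested intervals. We
get an interval of length $qr$ with at most $q$ non-zero entries. It contains a
run of at least $(qr-q)/(q+1)\ge(r-1)/2$ zeros.
\end{proof}

\section{Proof of Steps~\ref{step:standard} and~\ref{step:bounded}}
\label{sec:limit}

Let $\F'$ be the ultrapower of $\F$ with respect to a non-principal ultrafilter
on the positive integers. It is algebraically closed.

\begin{lemma}\label{lem:limit}
Let $\Lambda$ be $L$ or $\widetilde L$. Suppose that for all large $m$ there
are indices $l_m,j_m\ge n$, with $l_m\to\infty$, such that in $\Lambda$
\[
c(l_m,j_m+m)\ne0,\qquad[M_{l_m+1},M_{j_m}]\subseteq M_{l_m+j_m+2m}.
\]
Then $\Lambda$ has a representation $\rho$ over $\F'$ satisfying \emph{(H)},
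for which $\X$ has a basis $X_k$, $k\ge0$, with $X_0=1$, $[t,X_k]=X_{k-1}$,
$v(X_k)=-k$, and
\begin{equation}\label{eq:action}
[\rho(e_i),X_k]\in c(i,l-k)X_{k-i}+\langle X_h:h<k-i\rangle .
\end{equation}
Here $c(i,l-k)\in\F'$ is the class of the sequence $c(i,l_m-k)$, and $X_h=0$
for $h<0$. If $\Lambda=\widetilde L$, then the $X_k$ and the $\rho(e_i)$ are
homogeneous.
\end{lemma}

\begin{proof}
For $g\in\Lambda$, take the matrix of $\ad g$ on the $e_j$ and shift both its
indices so that $j_m+m$ becomes $0$. The classes in $\F'$ of the entries, as
$m$ varies, form the matrix of an operator $\rho(g)$ on a space $V$. Each entry
of a product involves a bounded number of terms, so $\rho$ is a representation.
Define $\rho'$ on $V'$ in the same way, centred at $l_m+j_m+m$.

Both parts of Lemma~\ref{lem:zeros} pass to the $i$-th diagonal of $\rho(e_i)$,
which is a limit of pieces of row $i$. Suppose a non-constant series commutes
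with $\rho(e_i)$ for all large $i$. We may assume it has valuation $\pm N\ne0$.
Then that diagonal has period $N$. For $i=q(r+1)$ with $r$ large, it has $N$
consecutive zeros by (b). So it vanishes, contrary to (a). This proves (H).

The maps $\ad e_{l_m-k}$ likewise have a limit $U_k\colon V\to V'$, of valuation
at least $-k$. By hypothesis, any sequence of maps taken from $\ad M_{l_m+1}$
has limit zero. So $U_0$ intertwines $\rho$ and $\rho'$. In particular it
commutes with $t$, and since $c(l_m,j_m+m)\ne0$ it is invertible, of valuation
$0$.

Put $X_k=U_0^{-1}U_k$. Expanding $[t,e_{l_m-k}]$ and $[e_i,e_{l_m-k}]$ gives
$[t,X_k]=X_{k-1}$ and \eqref{eq:action}. In the same way $X_k$ commutes with
$\rho(M_i)$ for $i>k$. So $X_k$ is an element of $\X$ of order $k$. Hence
$v(X_k)=-k$, and the $X_k$ span $\X$.
\end{proof}

\begin{proof}[Proof of Step~\ref{step:standard}]
By Lemma~\ref{lem:zeros}(b), some row vanishes on an interval
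$j_m\le j<j_m+2m$. Let row $l_m+1$ be the first that vanishes there. By
Lemma~\ref{lem:zeros}(a), $l_m\to\infty$. By \eqref{eq:cpascal}, row $l_m$ is a
non-zero constant on this interval, and $c(i,j)=0$ whenever $i>l_m$, $j\ge j_m$
and $i+j\le l_m+j_m+2m$. So Lemma~\ref{lem:limit} applies to $\widetilde L$.

By homogeneity, $X_jX_k$ is a multiple of $X_{j+k}$. Applying $(\ad t)^{j+k}$
shows that the coefficient is $\binom{j+k}{j}$. Thus $\X=\F'\otimes O$, and $t$
acts as $\partial$.

The element $e_n$ acts as a homogeneous derivation lowering degrees by $n$.
Hence each $e_i$ acts as $\sum_ac_aX^{(p^a-i)}\partial^{p^a}$, for fixed
scalars $c_a\in\F'$. By \eqref{eq:action} and Lemma~\ref{lem:zeros}(a), no $e_i$
acts as zero. So infinitely many $c_a$ are non-zero, and
Lemma~\ref{lem:bracket} gives $c(i,j)=\sum_ac_a\beta_a(i,j)$. The $c_a$ that
occur lie in $\F$, by Lemma~\ref{lem:standard}(b).
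\end{proof}

We return to $L$. Let $\Delta(Q,j_0,m)$ be the triangle of pairs $(i,j)$ with
$i>Q$, $j\ge j_0$ and $(i-Q)+(j-j_0)\le m$.

\begin{lemma}\label{lem:deepen}
Let $h\ge0$ and $m\ge1$. For every sufficiently large $Q$ there is $j_0$, with
$Q<j_0\le2Q-m$, such that $[e_i,e_j]\in M_{i+j+h}$ for all
$(i,j)\in\Delta(Q,j_0,m)$.
\end{lemma}

\begin{proof}
For $h=0$ this is \eqref{eq:c}. Assume it holds for $h$ and every $m$. Given
$m$, choose $r>\max\{n,m+h\}$. Choose $R$ such that row $r+1$ has no $R$
consecutive zeros. Apply the hypothesis with $m'=m+R+r+h+1$ in place of $m$,
taking $Q\ge r$. On $\Delta(Q,j_0,m')$ write
\[
[e_i,e_j]\equiv B(i,j)e_{i+j+h}\pmod{M_{i+j+h+1}}.
\]

Let $Q<i\le Q+m$ and $j_0\le j\le j_0+R$. Take the coefficient of
$e_{i+j+h+r+1}$ in the Jacobi identity for $e_{r+1},e_i,e_j$:
\begin{multline*}
c(r+1,i+j+h)\,B(i,j)\\
=c(r+1,i)\,B(i+r+1,j)+c(r+1,j)\,B(i,j+r+1).
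\end{multline*}
The higher terms of $[e_{r+1},e_i]$ and $[e_{r+1},e_j]$ do not contribute. The
first $h$ of them give pairs in the triangle, and \eqref{eq:c} disposes of the
rest.

By Lemma~\ref{lem:standard}(c), for $k>r$ we have $c(r+1,k)=0$ unless
$r\mid k$. Choose $j$ with $c(r+1,j)\ne0$, so that $r\mid j$. Then $r$ divides
neither $i$ nor $i+j+h$. Hence $B(i,j+r+1)=0$ for all $i$ with $Q<i\le Q+m$.
By \eqref{eq:pascal}, $B$ satisfies the recursion \eqref{eq:cpascal} with
$q=1$. So $B$ vanishes on $\Delta(Q,j+r+1,m)$, which proves the lemma for
$h+1$.
\end{proof}

\begin{proof}[Proof of Step~\ref{step:bounded}]
Apply Lemma~\ref{lem:deepen} with both parameters equal to $2m$, and with $Q$
active. Put $l_m=Q$ and $j_m=j_0$. Then $c(l_m,j_m+m)\ne0$ by
Lemma~\ref{lem:standard}(b). Also
$[M_{l_m+1},M_{j_m}]\subseteq M_{l_m+j_m+2m}$, by Lemma~\ref{lem:deepen} inside
the triangle and by \eqref{eq:c} outside it. So Lemma~\ref{lem:limit} applies
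to $L$. By Lemma~\ref{lem:standard}(d), the coefficient in \eqref{eq:action} is
\begin{equation}\label{eq:coefficient}
c(i,l-k)=\sum_ac_a\binom{k-i}{p^a-i}\qquad(i\le k).
\end{equation}

We show that $\X$ is commutative. If it is not, choose $j,k$ with
$[X_j,X_k]\ne0$ and $j+k$ least. Then $j,k\ge1$. Take a large active power $r$,
and put $g=\rho(e_{r-j})$. By \eqref{eq:action} and \eqref{eq:coefficient}:
\begin{itemize}
\item $[g,X_h]=0$ for all $h\le r-j$, and in particular $[g,X_k]=0$;
\item $[g,X_r]\in\kappa X_j+\langle X_h:h<j\rangle$, with $\kappa\ne0$.
\end{itemize}
By the minimality of $j+k$, the element $[X_r,X_k]$ is killed by
$(\ad t)^{r-j+1}$. So it has order at most $r-j$, and commutes with $g$.
Therefore
\[
0=[g,[X_r,X_k]]=[[g,X_r],X_k]=\kappa[X_j,X_k],
\]
a contradiction.

Condition (E) now follows, since $\ad t$ maps the elements of order at most
$p^k$ onto those of order less than $p^k$. For active $r\ge n$ we have
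$[\rho(e_r),X_r]\ne0$, by \eqref{eq:coefficient}. So no open ideal commutes
with $\X$, and Proposition~\ref{prop:criterion} applies.
\end{proof}

\section{Soluble approximations}\label{sec:approx}

We prove Step~\ref{step:approx}, with the original numbering of the $e_i$.
Assume (iii), and write $\theta(g)=\sum_a\varphi_a(g)\partial^{p^a}$. Then
\begin{equation}\label{eq:cocycle}
\varphi_k([g,h])=\theta(g)\varphi_k(h)-\theta(h)\varphi_k(g).
\end{equation}

Let $N_k$ be the kernel of the action of $L$ on $O_{k+1}$. It is the common
kernel of $\varphi_0,\dots,\varphi_k$. These open ideals intersect trivially, so
by linear compactness they eventually lie in any given $L^i$. Thus there are
arbitrarily large $k$ with $N_k\subsetneq N_{k-1}\subseteq M$. For such $k$ we
have $N_k=L^i$, with $i$ as large as we wish. Then $\varphi_k(e_{i-1})$ is
non-zero and is killed by $\partial$, so it is a non-zero constant.

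Let $U=\F((s))$, and let $X^{(j)}$ act on $U$ by
$s^m\mapsto(-1)^j\binom mj s^{m-j}$. This makes $U$ an $O$-module, with
$[s,X^{(j)}]=X^{(j-1)}$. Hence
\[
g\mapsto\sum_{a\le k}\varphi_a(g)\,s^{p^a}
\]
is a representation of $\overline L=L/L^i$ on $U$. It raises valuations, and
$t$ acts as $s$. The map $\pi\colon U\to O$ with kernel $\F[[s]]$ and
$\pi(s^{-j-1})=X^{(j)}$ is $O$-linear, and it carries $s$ to $\partial$. By
\eqref{eq:cocycle},
\[
L'=\{(\bar g,u)\in\overline L\ltimes U:\ \pi(u)=\varphi_k(g)\}
\]
is a subalgebra. It is a pro-nilpotent extension of the abelian ideal
$\F[[s]]$ by $\overline L$, and it contains $(\bar t,0)$.

The ideal $(L')^{i-1}$ contains an element $(\bar e_{i-1},u)$. Here $u$ has
valuation $-1$, as $\varphi_k(e_{i-1})$ is a non-zero constant. Bracketing
repeatedly with $(\bar t,0)$ gives $(L')^{i+j}=s^j\F[[s]]$ for all $j\ge0$. So
$L'/(L')^i\cong L/L^i$, and $L'$ has the same coclass as $L$.

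Case (i) clearly excludes the other two. Suppose that (ii) and (iii) both
hold. For $a\in M$ write $(\ad a)^p=f_a(t)+\ad a'$, as in
Lemma~\ref{lem:power}. The element $\theta(a)^p-\theta(a')$ of $\W$ commutes
with $\partial$, so its coefficients are constants. Hence $f_a$ is additive.

On the other hand, $K$-linearity gives $f_{u^ja}=u^{pj}f_a$ for all $j\ge0$.
The valuations of these series cannot all be powers of $p$, so $f_a=0$. By
Lemma~\ref{lem:jac}, $V$ is nilpotent, which contradicts (ii). This completes
the proof of Theorem~\ref{thm:main}.

\section{Examples}\label{sec:examples}

Cases (ii) and (iii) both contain algebras of maximal class whose associated
graded algebra is metabelian.

For (ii), let $Q=p^h$ with $h\ge2$. Let $(\kappa_{ij})_{0\le i,j<h}$ be any
non-zero skew-symmetric matrix over $\F[[t^{Q-1}]]$, and put
$f(\alpha,\beta)=\sum\kappa_{ij}\alpha^{p^i}\beta^{p^j}$. On $M=t\F[[t]]$ define
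\[
[g_1,g_2]=\sum_{\lambda\in\F_Q\setminus\{0,1\}}
f\big(\lambda t,(1-\lambda)t\big)\,g_1(\lambda t)\,g_2\big((1-\lambda)t\big).
\]
Evaluate series at the non-zero elements of the additive group $\F_Qt$. This
identifies $\F((t))$, over $\F((t^{Q-1}))$, with a form of the Lie algebra with
basis $u_\alpha$, $\alpha\ne0$, and product
\[
[u_\alpha,u_\beta]=f(\alpha,\beta)u_{\alpha+\beta},
\]
of the type studied by Block~\cite{Bl58}. Multiplication by $t$ becomes the
derivation $u_\alpha\mapsto\alpha u_\alpha$. The extension of $M$ by this
derivation is just infinite of maximal class. Its bracket is algebraic, and
non-zero on every open ideal, so it falls under (ii).

For (iii), take any scalars $c_{ab}$, $0\le a\le b$, with infinitely many
non-zero rows. By Lemma~\ref{lem:bracket}, the closed span of
$\partial,y_1,y_2,\dots$ is a just infinite subalgebra of $\W$ of maximal
class. It is insoluble, because for $q=p^a$
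\[
[y_q,y_{2q}]=\sum_bc_{ab}\,y_{2q+p^b}.
\]
Diagonal matrices give the completions of the insoluble infinitely inflated
algebras of~\cite{CMN}. If the diagonal is zero, the associated graded algebra
is metabelian.

\end{document}
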